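\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F_q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Plane sections without lines and zeros of $p$-adic forms of degrees 7 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

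\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Beneish and Keyes: over a $p$-adic field with residue field $\F_q$, a form of degree $d$ in more than $d^2$ variables has a nontrivial zero if $d=7$ and $q>679$, or if $d=11$ and $q>7393$. One resultant, which compares a form with a translate of itself, replaces both the factorization algorithm and the case analysis of the original proof. By a separate argument we prove their effective Bertini theorem in a stronger form: in any characteristic, a geometrically integral hypersurface of degree $d$ over $\F_q$ has a geometrically integral plane section over $\F_q$ once $q>d(d-1)$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives new proofs of the two main theorems of Beneish and Keyes \cite{BK}. The first produces good plane sections of a hypersurface over a finite field. The second, our principal concern, establishes Artin's conjecture in degrees 7 and 11 over $p$-adic fields whose residue field is not too small. The two proofs are independent of each other, and neither uses a result from \cite{BK}.

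\subsection{On Bertini theorems}

Let $X\subset\P^n$ be a geometrically integral hypersurface of degree $d$ over $\F_q$. The planes which cut $X$ in a geometrically integral curve form a dense open set, but a dense open set need not have an $\F_q$-point. Kaltofen \cite{Kaltofen} showed, by analyzing a factorization algorithm, that this one does once $q$ exceeds a bound of order $d^4$. Cafure and Matera \cite{CM} adapted the analysis to sections which need only be free of components of small degree. Lecerf \cite{Lecerf} obtained a bound of order $d^2$ when the characteristic exceeds $d(d-1)$.

Refining the work of Kaltofen and of Cafure and Matera, Beneish and Keyes \cite[Theorem A]{BK} assume $q>2d^2$ and find a geometrically integral section when $q>\frac d8(3d^3-2d^2-3d+2)$. For $0<D<d$, they find a section with no geometric component of degree at most $D$ when
\[q>\frac{dD}{8}\left(-D^3+4dD^2-6D^2+12dD-11D+8d-6\right).\]
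The following theorem contains both statements, since it shows that the standing assumption $q>2d^2$ is already enough.

\begin{theoremAlph}[effective Bertini irreducibility for planes]\label{thm:A}
Let $d\geq2$, $n\geq3$, and $q>d(d-1)$. If a form $f\in\F_q[x_0,\ldots,x_n]$ of degree $d$ is irreducible over $\Fbar$, then some plane defined over $\F_q$ meets the hypersurface $f=0$ in a geometrically integral curve of degree $d$.
\end{theoremAlph}

The proof counts the reducible members of a pencil of plane sections by means of the Hodge index theorem. The computation is modeled on the height pairing on a fibered surface, as in Shioda \cite{Shioda}. Related counts for pencils of hypersurfaces in projective space are due to Lorenzini \cite{Lorenzini} and Vistoli \cite{Vistoli}.

\subsection{On Artin's conjecture}

A field is called $C_2(d)$ if every form of degree $d$ over it in more than $d^2$ variables has a nontrivial zero. Artin predicted that $p$-adic fields have this property for all $d$. Terjanian \cite{Terjanian} showed that $\Q_2$ is not $C_2(4)$, while Ax and Kochen \cite{AK} showed that $\Q_p$ is $C_2(d)$ once $p$ is large in terms of $d$. In degrees 7 and 11, Laxton and Lewis \cite{LL}, extending work of Birch and Lewis \cite{BL} on quintics, proved that it suffices for the residue field $\F_q$ to be large. Knapp \cite{Knapp} made this explicit, and Wooley \cite{Wooley} reached $q>883$ and $q>8053$, respectively. The best bounds we know of are the following.

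\begin{theoremAlph}[{Beneish--Keyes \cite[Theorem B]{BK}}]\label{thm:B}
A finite extension $K$ of $\Q_p$ with residue field $\F_q$ is
\begin{enumerate}[label=(\roman*)]
\item $C_2(7)$ if $q>679$;
\item $C_2(11)$ if $q>7393$.
\end{enumerate}
\end{theoremAlph}

The outline of our proof is inherited from these works. Following Laxton and Lewis, we arrange that the reduction $f$ of the form has no linear factor, and we use the fact that neither 7 nor 11 is a sum of composite numbers. Following Wooley, we look for a smooth point on a plane section with no small components. Following Beneish and Keyes, who built on an idea of Leep and Yeomans \cite{LY96}, we make the plane contain two rational zeros $y,z$ of $f$. If these are singular, they lower the genus of the section by two.

What is new is the way the plane is found. The Bertini theorem used for this purpose in \cite[Theorem 2.9]{BK} requires $f$ to have a simple root on the line $\Span{y,z}$. Finding such a line takes an enumeration of factorization types in each degree and a study of the linear subvarieties on which $f$ vanishes \cite[\S\S3.1, 3.2, 4.2]{BK}. Our Theorem \ref{thm:nolines} excludes lines from the section, which is all that is needed, and it requires no simple root. For absolutely irreducible $f$ it applies to \emph{any} two rational zeros spanning a line on which $f$ does not vanish, and Chevalley's theorem supplies such a pair at once. We also prove the necessary $p$-adic minimization directly, without invariants or approximation.

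\subsection{Notation and organization}

Our conventions are as follows.
\begin{itemize}
\item $X_f\subset\P^n$ is the hypersurface $f=0$. A point of $X_f$ is smooth if some partial derivative of $f$ is nonzero there.
\item $f|_U$ is the restriction of $f$ to a linear subvariety $U$, and $\Span{U,U'}$ is the span of $U$ and $U'$. We use the same letter for a point of $\P^n$ and for a vector representing it.
\item Points, lines, factors, and irreducibility refer to the algebraic closure unless a field is named.
\end{itemize}
We often use the standard fact that a nonzero polynomial over $\Fbar$, of degree less than $q$ in each variable, is nonzero at some point with coordinates in $\F_q$.

Section \ref{sec:bertini} contains the Bertini theorems. Section \ref{sec:finite} finds smooth points in degrees 7 and 11, Section \ref{sec:reduced} carries out the minimization, and Section \ref{sec:proof} deduces Theorem \ref{thm:B}. A reader interested only in Theorem \ref{thm:B} may skip \S\ref{subsec:pencil} and \S\ref{subsec:proofA}.

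\section{Effective Bertini theorems}\label{sec:bertini}

For a nonconstant form $g\in\Fbar[x_0,\ldots,x_n]$, put
\[V(g)=\{v\in\Fbar^{\,n+1} : g(x+v)=g(x)\text{ as polynomials in }x\}.\]
This set is closed under addition and, by homogeneity, under scaling, so it is a linear subspace. We call the corresponding points of $\P^n$ the \emph{vertices} of $g$. A vertex $v$ lies on $X_g$, since $g(v)=g(0)$. So does the line joining $v$ to any other point $y$ of $X_g$, since $g(y+\lambda v)=g(y)=0$.

\begin{theorem}[plane sections without lines]\label{thm:nolines}
Let $f\in\F_q[x_0,\ldots,x_n]$ be a form of degree $d\geq2$, with $q>d^3$. Let $L\not\subset X_f$ be a line defined over $\F_q$ which contains no vertex of any irreducible factor of $f$. Then there is a plane $P\supset L$ defined over $\F_q$ such that $X_f\cap P$ contains no line. Equivalently, $f|_P$ is nonzero and has no linear factor.
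\end{theorem}

We prove this first, and then turn to Theorem \ref{thm:A}.

\subsection{Proof of Theorem \ref{thm:nolines}}

\begin{proof}
Fix a point $w\in L$ with $f(w)\neq0$, and let $v\in X_f\cap L$. The polynomials $f(x)$ and $f(x+v)$ are coprime. Indeed, an irreducible factor of the second has the form $g(x+v)$, with $g$ an irreducible factor of $f$. If it divided $f(x)$, it would be homogeneous, hence equal to its top degree part $g(x)$, and $v$ would be a vertex of $g$.

The substitution $x\mapsto x+sw$ is an automorphism of $\Fbar[x_0,\ldots,x_n,s]$, so $f(x+sw)$ and $f(x+sw+v)$ are also coprime. Both have total degree $d$, and both have leading term $f(w)s^d$ as polynomials in $s$. Therefore
\[R_v(x)=\Res_s\big(f(x+sw),\,f(x+sw+v)\big)\]
is a nonzero polynomial of degree at most $d^2$. There are between $1$ and $d$ points $v$, and $q>d^3$, so $\prod_vR_v$ is nonzero at some $a\in\F_q^{n+1}$. This means that
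\begin{equation}\label{eq:nocommon}
f(a+sw)=f(a+sw+v)=0\quad\text{has no solution with $s\in\Fbar$ and $v\in X_f\cap L$.}
\end{equation}
In particular $a$ is not a linear combination of $v$ and $w$, since otherwise some $a+sw$ would be a multiple of $v$. Thus $P=\Span{L,a}$ is a plane defined over $\F_q$.

Suppose $M\subset X_f\cap P$ is a line. Any two lines in $P$ meet, so $M$ contains a point $v\in X_f\cap L$ and a point of $\Span{a,w}$. The latter is not $w$, so it has the form $a+sw$. Then $a+sw+v$ also lies on $M$, contradicting \eqref{eq:nocommon}.
\end{proof}

\subsection{Reducible members of a pencil}\label{subsec:pencil}

In this subsection the ground field is algebraically closed, of any characteristic. We use three classical results.
\begin{enumerate}[label=(\alph*)]
\item \emph{Bertini's theorem} \cite[Th\'eor\`eme 6.3(4)]{Jouanolou} (see \cite[Theorem 1]{Kollar} for a short proof). If $Z$ is an irreducible variety and $Z\to\P^r$ is a dominant morphism with $r\geq2$, then the preimage of a general hyperplane is irreducible.
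\item \emph{Resolution of surfaces} \cite{Lipman}. An integral projective surface $Y$ admits a birational morphism from a smooth projective surface which is an isomorphism over the smooth locus of $Y$.
\item \emph{The Hodge index theorem} \cite[V.1.9 and V.1.9.1]{Hartshorne}. If $D$ and $\Phi$ are $\Q$-divisors on a smooth projective surface with $D^2>0$ and $D\cdot\Phi=0$, then either $\Phi^2<0$ or $\Phi$ is numerically trivial.
\end{enumerate}

\begin{proposition}\label{prop:pencil}
Let $n\geq3$, let $f(x_0,\ldots,x_n)$ be an irreducible form of degree $d\geq2$, and let $L$ be a line meeting $X_f$ in exactly $d$ distinct points. Let $\Lambda\supset L$ be a linear subvariety of codimension $2$. Then $f|_U$ is reducible for at most $d(d-1)$ hyperplanes $U\supset\Lambda$.
\end{proposition}

\begin{proof}
Since $f|_L$ is nonzero and squarefree, so is the restriction of $f$ to any linear subvariety containing $L$.

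\medskip\noindent\textit{Reduction to a surface.} Suppose $n\geq4$. Projection from $L$ maps $X_f\setminus L$ onto $\P^{n-2}$, because every plane through $L$ meets $X_f$ in a curve. By (a), $(X_f\cap\Pi)\setminus L$ is irreducible for a general hyperplane $\Pi\supset L$. As $X_f\cap L$ is finite and $f|_\Pi$ is squarefree, $f|_\Pi$ is irreducible. A general $\Pi$ does not contain $\Lambda$, so intersecting with $\Pi$ identifies our pencil with the pencil of hyperplanes of $\Pi$ through $\Lambda\cap\Pi$. Reducible members stay reducible. By induction we may assume $n=3$ and $\Lambda=L$.

\medskip\noindent\textit{The fibration.} The line $L$ is transverse to $X_f$ at the points $z_1,\ldots,z_d$ of $X_f\cap L$, which are thus smooth. Let $Y$ be the blowup of $X_f$ at these points, with exceptional curves $E_1,\ldots,E_d$. The pencil gives a morphism $Y\to\P^1$ whose fibers are the curves $X_f\cap U$, and $E_i$ is the section which marks $z_i$ on each fiber. Write $\Phi$ for the class of a fiber and $H$ for the pullback of the class of a plane. Both are base point free, and
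\[\Phi^2=0,\qquad H\cdot\Phi=d,\qquad E_i\cdot\Phi=1,\qquad (E_i-E_j)^2=-2\quad(i\neq j).\]

Take $N$ distinct reducible fibers. In the $\nu$-th, choose an irreducible component $C_\nu$, of degree $e_\nu<d$, and set $c_\nu=e_\nu(d-e_\nu)$. As $f|_L$ is squarefree, $C_\nu$ contains exactly $e_\nu$ of the $z_i$. In particular, it meets the smooth locus of $Y$.

Blow up the $C_\nu$ and apply (b). This gives a smooth projective surface $S\to Y$, isomorphic to $Y$ over the smooth locus, on which the scheme-theoretic preimage $A_\nu$ of $C_\nu$ is a divisor. We keep the names $H,\Phi,E_i$ for their pullbacks to $S$. The divisor $A_\nu$ is a subscheme of the $\nu$-th fiber, and it is the sum of the strict transform of $C_\nu$ and of curves contracted in $Y$. Hence
\[H\cdot A_\nu=e_\nu,\qquad \Phi\cdot A_\nu=0,\qquad A_\mu\cdot A_\nu=0\quad(\mu\neq\nu),\]
while $E_i\cdot A_\nu$ is $1$ if $z_i\in C_\nu$ and $0$ otherwise.

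The ideal of $C_\nu$ in $Y$ is generated by the equation of its fiber and a form of degree $e_\nu$. Therefore $e_\nu H+\Phi-A_\nu$ is base point free. Since the class $\Phi-A_\nu$ is effective, we obtain
\begin{equation}\label{eq:selfint}
0\leq(e_\nu H+\Phi-A_\nu)\cdot(\Phi-A_\nu)=c_\nu+A_\nu^2.
\end{equation}

\medskip\noindent\textit{The count.} For $i<j$, put $\epsilon_{ij\nu}=(E_i-E_j)\cdot A_\nu\in\{0,\pm1\}$ and
\[D=E_i-E_j+\sum_\nu\frac{\epsilon_{ij\nu}}{c_\nu}A_\nu.\]
We have $D\cdot\Phi=0$, $\Phi^2=0$, and $H\cdot\Phi\neq0$, so $D^2\leq0$ by (c). Together with \eqref{eq:selfint}, this gives
\[0\geq D^2=-2+\sum_\nu\epsilon_{ij\nu}^2\left(\frac{2}{c_\nu}+\frac{A_\nu^2}{c_\nu^2}\right)\geq-2+\sum_\nu\frac{\epsilon_{ij\nu}^2}{c_\nu}.\]
Now $\epsilon_{ij\nu}^2=1$ precisely when $C_\nu$ contains one of $z_i,z_j$ but not the other. For fixed $\nu$ this happens for exactly $c_\nu$ pairs $i<j$. Summing over all pairs yields $N\leq2\binom d2=d(d-1)$.
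\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:proofA}

\begin{proof}
As in \cite{Kaltofen}, we find a transverse line by means of a discriminant. The discriminant of the binary form $(s,t)\mapsto f(sa+tb)$ is homogeneous of degree $d(d-1)$ in each of the vectors $a$ and $b$. It is not the zero polynomial, because a general line meets a reduced hypersurface of degree $d$ in $d$ distinct points. Since $q>d(d-1)$, some line $L$ defined over $\F_q$ meets $X_f$ in exactly $d$ distinct points.

Choose $\Lambda\supset L$ of codimension 2 and defined over $\F_q$. It lies in $q+1$ hyperplanes defined over $\F_q$, so by Proposition \ref{prop:pencil} the restriction of $f$ to one of them is irreducible. This hyperplane still contains $L$, and we repeat the step inside it until we reach a plane.
\end{proof}

\section{Forms of degrees 7 and 11 over \texorpdfstring{$\F_q$}{Fq}}\label{sec:finite}

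Throughout this section we assume that
\begin{equation}\label{eq:range}
d=7\text{ and }q>679,\qquad\text{or}\qquad d=11\text{ and }q>7393.
\end{equation}
In both cases $q>d^3$.

We recall two facts about a geometrically integral plane curve of degree $e$ over $\F_q$. Let $g$ be the genus of its normalization, and put $\delta=\binom{e-1}{2}-g$. First, the normalization has at least $q+1-2g\sqrt q$ points over $\F_q$ \cite{Weil}. Second, the multiplicities $\mu_x$ of the singular points satisfy $\sum_x\mu_x(\mu_x-1)\leq2\delta$, and at most $\mu_x$ points of the normalization lie above $x$ \cite[\S\S7.5, 8.3]{Fulton}. So there are at most $\delta$ singular points, with at most $2\delta$ points above them in all. The count below is essentially that of \cite{LY94} and \cite[Lemma 3.2]{BK}.

\begin{lemma}\label{lem:curve}
Let $C\subset\P^2$ be defined by a form of degree $d$ over $\F_q$ with no linear factor. Suppose that either the form is reducible over $\Fbar$ or $\#C(\F_q)\geq2$. Then $C$ has a smooth $\F_q$-point.
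\end{lemma}

\begin{proof}
Write the form as $\prod_i\phi_i^{m_i}$, with the $\phi_i$ pairwise coprime and irreducible over $\F_q$. Each $\phi_i$ is a product of $r_i$ conjugate absolutely irreducible forms of some degree $e_i\geq2$, so $d=\sum_im_ir_ie_i$. Neither 7 nor 11 is a sum of one or more composite numbers. Hence some $m_ir_ie_i$ is prime, which forces $m_i=r_i=1$. Thus $C$ has a geometrically integral component $C'$ of multiplicity one, defined over $\F_q$. Its degree $e$ is not $d-1$, as $C$ contains no line. Let $g$ and $\delta$ be as above for $C'$.

Suppose $C$ has no smooth $\F_q$-point. Then each $\F_q$-point of $C'$ is singular on $C'$ or lies on another component of $C$. By B\'ezout's theorem there are at most $e(d-e)$ points of the second kind, so
\begin{equation}\label{eq:count}
q+1\leq2g\sqrt q+2\delta+e(d-e).
\end{equation}
Put $\gamma=\binom{d-1}{2}-2$, which is $13$ or $43$. If $e=d$, then $C=C'$ has two $\F_q$-points, both singular. So $\delta\geq2$ and $g+\delta=\gamma+2$, and the right side of \eqref{eq:count} is at most $2\gamma\sqrt q+4$. If $e\leq d-2$, the same bound holds because $g+\delta\leq\binom{d-3}{2}\leq\gamma-1$ and $e(d-e)\leq30<2\sqrt q$.

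In either case $q-3\leq2\gamma\sqrt q$, and squaring gives $q<4\gamma^2+6$. By \eqref{eq:range}, this leaves only $680\leq q\leq681$ for $d=7$ and $7394\leq q\leq7401$ for $d=11$. None of these integers is a prime power: the even ones are not powers of 2, and the odd ones are
\[681=3\cdot227,\quad 7395=15\cdot493,\quad 7397=13\cdot569,\quad 7399=49\cdot151,\quad 7401=3\cdot2467.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $f\in\F_q[x_0,\ldots,x_n]$ be a form of degree $d$ with no linear factor. Suppose there are distinct $y,z\in X_f(\F_q)$ with $\Span{y,z}\not\subset X_f$. Then $X_f$ has a smooth $\F_q$-point.
\end{proposition}

\begin{proof}
We first choose a line $L$ to which Theorem \ref{thm:nolines} applies.

If $f$ is irreducible, take $L=\Span{y,z}$. A vertex of $f$ on $L$ would differ from $y$ or from $z$, which would force $L\subset X_f$. So $L$ contains no vertex.

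If $f$ is reducible, choose $a\in\F_q^{n+1}$ with $f(a)\neq0$. For each irreducible factor $h$ of $f$, the space $V(h)$ has codimension at least 2, since $h$ is not a power of a linear form. Hence some nonzero linear form $\ell_h$ vanishes on $V(h)$ and at $a$. Choose $b\in\F_q^{n+1}$ with $\prod_h\ell_h(b)\neq0$, and take $L=\Span{a,b}$. This line meets $\ell_h=0$ only at $a\notin X_f$, so it contains no vertex of $h$.

Theorem \ref{thm:nolines} now gives a plane $P\supset L$ over $\F_q$ for which $f|_P$ is nonzero and has no linear factor. In the first case $f|_P$ vanishes at $y$ and $z$, and in the second it is reducible. By Lemma \ref{lem:curve} the curve $f|_P=0$ has a smooth $\F_q$-point, and by the chain rule this point is smooth on $X_f$.
\end{proof}

\section{Weakly reduced forms and consequences}\label{sec:reduced}

Let $K/\Q_p$ be a finite extension with ring of integers $\O_K$, uniformizer $\pi$, and residue field $\F_q$. Normalize the valuation by $\ord\pi=1$. In this section $d\geq2$ is arbitrary and $n\geq d^2$.

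\subsection{Weakly reduced forms}

\begin{definition}[weakly reduced form]
A form $F\in\O_K[x_0,\ldots,x_n]$ of degree $d$ is \textbf{weakly reduced} if its reduction modulo $\pi$ restricts to a nonzero polynomial on every subspace of $\F_q^{n+1}$ of codimension at most $d$.
\end{definition}

Conditions of this kind are usually obtained by minimizing the valuation of an invariant, as in \cite{BL,LL}; see \cite[Lemma 4.1]{DW} for a recent instance. We use the same rescaling step. However, for a form with no zero no invariant is needed, because the set on which the form is integral is bounded. This is in the spirit of Springer's treatment of cubic forms \cite{Springer}.

\begin{lemma}\label{lem:minimize}
Let $F\in K[x_0,\ldots,x_n]$ be a form of degree $d$ with no nontrivial zero in $K$. Then $cF(Tx)$ is weakly reduced for some $c\in K^\times$ and $T\in\GL_{n+1}(K)$.
\end{lemma}

\begin{proof}
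By compactness, $\ord F$ is bounded above on the primitive vectors of $\O_K^{n+1}$. By homogeneity, the set $\{x\in K^{n+1}:F(x)\in\O_K\}$ is therefore bounded. Consider the matrices $T\in\GL_{n+1}(K)$ for which $F(Tx)$ has coefficients in $\O_K$; small scalar matrices are examples. Their columns lie in this bounded set, so we may choose such a $T$ with $\ord\det T$ minimal. Put $F_0(x)=F(Tx)$.

Suppose $F_i$ has coefficients in $\O_K$ but is not weakly reduced. After a change of variables in $\GL_{n+1}(\O_K)$, its reduction lies in the ideal $(x_0,\ldots,x_{d-1})$. Multiplying these $d$ variables by $\pi$ makes every coefficient divisible by $\pi$. So there is a matrix $T_i$ with $\ord\det T_i=d$ for which $F_{i+1}(x)=\pi^{-1}F_i(T_ix)$ has coefficients in $\O_K$.

If this step could be taken $d$ times, the form
\[F_d(x)=F(\pi^{-1}TT_0\cdots T_{d-1}x)\]
would have coefficients in $\O_K$. The determinant of the matrix on the right has valuation $\ord\det T+d^2-(n+1)<\ord\det T$, contrary to the choice of $T$. Hence some $F_i$ with $i<d$ is weakly reduced.
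\end{proof}

\subsection{Consequences}

Part (i) of the next lemma is the analogue of \cite[Lemma 9]{LL}. Part (ii) adapts the use of the Chevalley--Warning theorem in \cite{LY96}. We need only Chevalley's theorem \cite{Chevalley}: a form of degree $d$ over $\F_q$ in more than $d$ variables has a nontrivial zero over $\F_q$.

\begin{lemma}\label{lem:consequences}
Let $q>d$, and let $f$ be the reduction of a weakly reduced form of degree $d$. Then
\begin{enumerate}[label=(\roman*)]
\item $f$ has no linear factor over $\Fbar$;
\item there are distinct $y,z\in X_f(\F_q)$ with $\Span{y,z}\not\subset X_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A hyperplane contained in $X_f$ has at most $d$ Galois conjugates, since they all lie in $X_f$. Their intersection is defined over $\F_q$, has codimension at most $d$, and lies in $X_f$. The definition excludes this.

(ii) If there is no such pair, the zeros of $f$ in $\F_q^{n+1}$ form a subspace $Z$. On a complement of $Z$ the form $f$ has no nontrivial zero over $\F_q$, so $Z$ has codimension at most $d$ by Chevalley's theorem. Since $q>d$, the restriction of $f$ to $Z$ is the zero polynomial. Again the definition excludes this.
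\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof}

\begin{proof}
Let $d$ and $q$ satisfy \eqref{eq:range}, let $n\geq d^2$, and suppose that a form $F\in K[x_0,\ldots,x_n]$ of degree $d$ has no nontrivial zero in $K$. By Lemma \ref{lem:minimize} we may assume that $F$ is weakly reduced. By Lemma \ref{lem:consequences} its reduction $f$ satisfies the hypotheses of Proposition \ref{prop:smooth}, so $X_f$ has a smooth $\F_q$-point. Hensel's lemma lifts this point to a nontrivial zero of $F$ in $K$, a contradiction.
\end{proof}

\end{document}
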